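\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gb}{\overline{G}}

\begin{document}
\title{Quadratic points on seven modular curves via pencils of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Box determined the quadratic points on $X_0(N)$ for $N=43$, $53$, $57$, $61$, $65$, $67$ and $73$ by a computer calculation combining symmetric Chabauty with the Mordell--Weil sieve. We give a proof that uses neither, and whose calculations can be done by hand.

If $D$ is a conjugate pair of quadratic points and $w$ a suitable Atkin--Lehner involution, we show that either $D=wD$, or $D$ moves together with one or two cusps in a pencil of degree at most $4$. These pencils are found from the fixed points of $w$ when $N$ is prime, and from singular quadrics when $N$ is composite. Like Box, we take the rational points of $X_0(67)^+$ and $X_0(73)^+$ from the literature.
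\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The rational points on the curves $X_0(N)$ are known by work of Mazur \cite{mazur78} and Kenku \cite{kenku}. Quadratic points have been classified one curve at a time. In genus $2$ to $5$, Bruin and Najman \cite{bn} and Ozman and Siksek \cite{os} treated the curves for which $J_0(N)(\Q)$ is finite, and Box \cite{box} treated the others. Box's main theorem concerns the seven non-hyperelliptic curves among the latter:
\[
\begin{array}{c|ccccccc}
N&43&53&61&57&65&67&73\\ \hline
\text{genus}&3&4&4&5&5&5&5\\
\text{rank}&1&1&1&1&1&2&2
\end{array}
\]

His proof searches for points, computes generators of a finite index subgroup of $J_0(N)(\Q)$, and runs a Mordell--Weil sieve together with Siksek's symmetric Chabauty criteria \cite{siksek}. Najman and Vukorepa \cite{nv}, following a suggestion of Derickx, showed that one can apply $1-w$ for an Atkin--Lehner involution $w$ and sieve in the torsion subgroup instead. This became the Atkin--Lehner sieve of \cite{akmnov}, which is the method closest to ours. It still needs a Chabauty criterion and machine computation in Jacobians over finite fields.

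We also start from the torsion class $[D-wD]$, where $D$ is a quadratic point plus its conjugate, but we solve for $D$ directly. The class turns out to be represented by so few cusps that $D$ lies in a fibre of a function of degree at most $4$. For prime $N$, counting the fixed points of $w$ in the fibres of this function either determines $D$ or gives a contradiction. For composite $N$, the function gives a singular quadric containing the canonical curve, which we find by factoring polynomials of degree at most $3$. The same idea handles the case $D=wD$ at composite level. In this way we reprove Box's theorem. We write $X_0(N)^+=X_0(N)/w_N$.

\begin{theorem}[Main theorem]\label{main}
Up to Galois conjugacy, $X_0(57)$, $X_0(67)$ and $X_0(73)$ have exactly $12$, $8$ and $11$ quadratic points. For $N\in\{43,53,61,65\}$ there are infinitely many quadratic points on $X_0(N)$, and all of them lie over $X_0(N)^+(\Q)$ except for four conjugate pairs on $X_0(43)$. The finite sets of points, and generators of the four groups $X_0(N)^+(\Q)$, are those given in Section \ref{results}.
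\end{theorem}

Besides standard theorems on modular curves, we use the first few coefficients of the newforms involved \cite{lmfdb} and four entries of Cremona's tables \cite{cremona}. We also use, exactly as Box does, the theorem of \cite{bbblmtv} that $X_0(67)^+$ and $X_0(73)^+$ have ten rational points each. It is proved there by quadratic Chabauty, and it says nothing about the quadratic points that do not lie over $X_0(N)^+(\Q)$.

Several of the ideas are classical. Locating a torsion class by means of the component group goes back to Mazur \cite{mazur77}. Explaining points on modular curves by their position relative to cusps and CM points is a theme of Ogg \cite{ogg75}, recently developed in \cite{dhns}. The relation between pencils of degree $4$ and singular quadrics in genus $5$ can be found in \cite{acgh}, and Bruin \cite{bruin} studied its arithmetic for unramified double covers of plane quartics. Section \ref{method} contains three general lemmas, Section \ref{input} the arithmetic input, and Section \ref{results} the individual curves.

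\section{Involutions and pencils of small degree}\label{method}

Throughout, $N$ is one of the seven levels, $X=X_0(N)$ and $J=J_0(N)$. The cusps are rational and form one orbit under the Atkin--Lehner involutions. The curve $X$ is not hyperelliptic \cite{ogg74}, so linearly equivalent effective divisors of degree $2$ are equal. The four curves of genus $5$ are not trigonal \cite{hs}, so their canonical models are intersections of three quadrics in $\P^4$.

The fixed points of $w_N$ correspond bijectively, through $j$, to the elliptic curves with CM of discriminant $-4N$ or, if $N\equiv3\bmod4$, of discriminant $-N$; see \cite{ogg74}. Their Galois orbits therefore have the following sizes.
\begin{equation}\label{orbits}
\begin{array}{c|cccc}
N&43,\,67&53,\,61&57,\,73&65\\ \hline
\text{orbits}&1\text{ and }3&6&4&8
\end{array}
\end{equation}
A \emph{pair} is a divisor $D=P+\overline P$ with $P$ a point of degree exactly $2$. It is \emph{exceptional} if it is not a fibre of $X\to X_0(N)^+$. No fixed point of $w_N$ is quadratic, so this means that $D\ne w_ND$.

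\subsection{The special fibre}\label{fibre}
Let $N=pM$, where either $N=p$ is prime or $(p,M)=(5,13)$, and let $w=w_p$. We recall the model of $X$ over $\Z_p$ from \cite{dr} and \cite[Appendix]{mazur77}. Its geometric special fibre consists of two copies $Z$ and $Z'$ of $X_0(M)$, crossing at the supersingular points. The cusp $\infty$ meets $Z$. The involution $w$ exchanges $Z$ and $Z'$, and sends a crossing $\sigma$ to its Frobenius conjugate $\sigma^p$. At $\sigma$ the model has local equation $uv=p^{e}$ with $e=\frac12\#\mathrm{Aut}(\sigma)$. We call $\sigma$ \emph{thin} if $e=1$. In our cases every $e$ is $1$ or $a$, where
\[
a=1\ \ (N=61,73),\qquad a=2\ \ (N=43,67),\qquad a=3\ \ (N=53,65).
\]
The minimal resolution $\mathcal X$ replaces each crossing that is not thin by a chain $\Gamma_1,\dots,\Gamma_{a-1}$ of $(-2)$-curves leading from $Z$ to $Z'$. Its special fibre is reduced. We give $Z$ depth $0$, each $\Gamma_i$ depth $i$, and $Z'$ depth $a$.

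We identify divisors on $X$ with their closures in $\mathcal X$. For a pair $D$, sum over the geometric components $\Gamma$ to define
\[
m=\sum_\Gamma \mathrm{depth}(\Gamma)\,(D\cdot\Gamma),\qquad k=a-m .
\]
Then $|k|\le a$, and replacing $D$ by $wD$ changes the sign of $k$. Put $S=2\infty$ if $N$ is prime and $S=\infty+w_{13}\infty$ if $N=65$. In both cases $S$ meets only $Z$.

\begin{lemma}\label{local}
There is a divisor $V$ supported on the chains such that
\[
E=a(D-wD)-k(S-wS)+V-wV
\]
has degree zero on every component. In particular, the class of $a(D-wD)-k(S-wS)$ is trivial in the component group of $J$ at $p$.

If $nE$ is principal on the generic fibre, then $nE$ is the divisor on $\mathcal X$ of some $G\in\Q(X)$. The product $c=G\cdot w^*G$ is a rational constant and a $p$-adic unit. The restriction $\Gb$ of $G$ to $Z$ satisfies
\[
\Gb(\sigma)\,\Gb(\sigma^p)=c \bmod p
\]
at every thin crossing $\sigma$ that does not lie on $D+wD$.
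\end{lemma}

\begin{proof}
On a given chain put $V_i=\sum_h\min(i,h)\,(a-\max(i,h))\,\Gamma_h$. This divisor has degree $-a$ on $\Gamma_i$, degree $0$ on the other $\Gamma_h$, degree $a-i$ on $Z$ and degree $i$ on $Z'$. Let $V$ be the sum of the divisors $(D\cdot\Gamma_i)V_i$ over all chains and all $i$. Then $aD+V$ has degree $0$ on the components of the chains, $2a-m$ on $Z$, and $m$ on $Z'$. The first assertion follows.

Choose $G\in\Q(X)$ with divisor $nE$ on the generic fibre. Then $\mathrm{div}(G)-nE$ is vertical and has degree zero on every component, so it is a multiple of $\mathrm{div}(p)$. We remove it by scaling $G$. As $wE=-E$, the function $G\cdot w^*G$ has trivial divisor on $\mathcal X$, so it is a constant unit. Now evaluate it at $\sigma$, where $G$ and $w^*G$ are both units.
\end{proof}

\subsection{Fixed points}
The next lemma is the main tool at prime level.

\begin{lemma}\label{parity}
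Let $w$ be an involution of $X$, and let $f\in\Q(X)$ have degree $n>0$ and satisfy $f\cdot w^*f=c\in\Q^\times$. Every fixed point of $w$ lies in one of the two fibres $f=\pm\sqrt c$. The number of fixed points in each of them is at most $n$ and is congruent to $n$ modulo $2$.
\end{lemma}

\begin{proof}
At a fixed point we have $f^2=c$. Both fibres are $w$-stable divisors of degree $n$. The function $(f-\sqrt c)/(f+\sqrt c)$ changes sign under $w$, so it has odd order at each fixed point. Thus a fixed point has odd multiplicity in its fibre, while the other points are matched in twos by $w$.
\end{proof}

\subsection{Singular quadrics}
At composite level we use the canonical model instead.

\begin{definition}
Let $w$ be an Atkin--Lehner involution. A pair $D$ is \emph{$w$-cuspidal} if $D\neq wD$ and $D-wD\sim C-wC$, where $C$ is a sum of two cusps.
\end{definition}

\begin{lemma}\label{plane}
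Suppose that $X\subset\P^4$ has genus $5$ and that $D$ is $w$-cuspidal. After replacing $D$ by an Atkin--Lehner image, there are a cusp $\kappa\ne w\infty$, a rational plane $\Pi$ and a rational quadric $Q$ with
\[
X\cap\Pi=D+\infty+\kappa,\qquad X\cup\Pi\subset Q .
\]
The quadric $Q$ is singular, and $\Pi$ contains its singular locus. If $Q$ has rank $4$, the determinant of the associated quaternary form is a square.
\end{lemma}

\begin{proof}
The divisors $D+wC$ and $wD+C$ are distinct and linearly equivalent. By Riemann--Roch, $D+wC$ lies in a rational plane $\Pi$. We may move one cusp of $wC$ to $\infty$, so that $wC=\infty+\kappa$. Here $\kappa\neq w\infty$, since $D\not\sim wD$.

The finite scheme $X\cap\Pi$ is cut out by conics and has length at least $4$. Hence it is the complete intersection of two conics, it equals $D+wC$, and it lies on only a pencil of conics. So some member $Q$ of the net of quadrics through $X$ contains $\Pi$. It has rank at least $3$, because $X$ is irreducible and spans $\P^4$. A totally isotropic subspace of a nondegenerate form has at most half the dimension. Therefore $Q$ has rank $3$ or $4$, its singular locus lies in $\Pi$, and in rank $4$ the quaternary form is hyperbolic.
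\end{proof}

\section{The input}\label{input}

\subsection{Models}\label{models}
We need equations for four of the curves. As in \cite{akmnov}, we use bases of $S_2(\Gamma_0(N))$ on which the Atkin--Lehner involutions act diagonally. The coefficients of $q$ give the point $\infty$, and those of $q^2$ give a second point on its tangent line.

Each equation below can be proved from the coefficients displayed. Indeed, it asserts the vanishing of an Atkin--Lehner eigensection of a line bundle of degree $16$. The expansions show that this section vanishes to order at least $9$ at both cusps ($N$ prime), or to order at least $5$ at all four cusps ($N$ composite).

\subsubsection*{Level $43$} Modulo $q^{10}$, take
\begin{gather*}
x=q-2q^2-2q^3+2q^4-4q^5+4q^6+q^9,\\
y=q+2q^5-2q^6-2q^7-q^9,\qquad z=q^2-q^3-q^5+q^7-2q^8 .
\end{gather*}
Then $w_{43}$ negates $y$ and $z$, and $X$ is the quartic
\[
(x^2-y^2+4yz+8z^2)(x^2+3y^2+4yz+8z^2)=16yz^2(y+z).
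\]

\subsubsection*{Level $57$} Modulo $q^6$, take
\begin{gather*}
x=q-2q^2-q^3+2q^4-3q^5,\qquad y=q+q^3-q^5,\qquad z=q^2-q^4-q^5,\\
r=q+q^3-2q^4+3q^5,\qquad s=q-5q^3-2q^4+3q^5 .
\end{gather*}
The newforms are $x$, $y+z$ and $y-2z$, while $r$ and $s$ come from level $19$. The involution $w_{19}$ negates $r,s$, and $w_3$ negates $y,z,s$. The curve is cut out by
\[
Q_1=2r^2+x^2-3y^2+4yz,\qquad Q_2=r^2-s^2-12z^2,\qquad Q_3=rs-x(y+2z).
\]

\subsubsection*{Level $65$} Modulo $q^6$, take
\begin{gather*}
x=q-q^2-2q^3-q^4-q^5,\qquad y=q-q^2+q^4+q^5,\qquad z=q^2+q^3-2q^4,\\
r=q+q^3+q^4-q^5,\qquad s=q^2-q^3 .
\end{gather*}
The newforms are $x$, $y\pm\sqrt2z$ and $r\pm\sqrt3s$. The involution $w_{13}$ negates $r,s$, and $w_5$ negates $y,z$. The curve is cut out by
\[
Q_1=x^2-y^2+2z^2+2s^2,\quad Q_2=r^2+s^2-y^2-2yz-2z^2,\quad Q_3=2rs+3s^2-2yz-z^2 .
\]

\subsubsection*{Level $73$} This model is used only to exhibit two points. Modulo $q^{10}$, take
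\begin{gather*}
x=q-3q^3-3q^4+q^6-3q^7+3q^8+5q^9,\qquad y=q^2-q^3-3q^4+q^5+4q^8+3q^9,\\
r=q+q^3-q^4+2q^5-q^6+q^7-q^8-q^9,\qquad s=q^2-q^3+q^4-q^5-q^9,\\
t=q^4-q^5-q^6-q^7+2q^8+q^9 .
\end{gather*}
Then $w_{73}$ negates $r,s,t$, and the equations are
\[
xs=yr,\qquad rs-xy=4t(2r+s+2t),\qquad r^2+2s^2-x^2-2y^2=4(2s^2+5rt+2st+6t^2).
\]

\subsection{Finite Mordell--Weil groups}
For an Atkin--Lehner involution $w_d$, let $A_d$ be the abelian variety $(1-w_d)J$. For every pair $D$ we have
\[
[D-w_dD]=(1-w_d)[D-\infty-w_d\infty]\in A_d(\Q).
\]

\begin{lemma}\label{finite}
The group $A_d(\Q)$ is finite.
\end{lemma}

\begin{proof}
Every simple factor of $A_d$ belongs to a newform $f=\sum a_nq^n$ of some level $N'\mid N$ with Fricke eigenvalue $-1$. This is clear for prime $N$. For composite $N$ the only newform with eigenvalue $+1$ is $x$, which is fixed by every $w_d$. By Kolyvagin and Logach\"ev \cite{kl}, the factor has rank $0$ if $L(f,1)\ne0$.

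This non-vanishing can be read from tables, or checked as follows. We have $L(f,1)=2\sum a_n\xi^n/n$ with $\xi=e^{-2\pi/\sqrt{N'}}<0.48$. The usual bounds give $|a_2|\le2\sqrt2$, $|a_3|\le2\sqrt3$ and $|a_n|\le\sqrt3\,n$, and moreover $a_4=a_2^2-2$. Hence
\[
\frac{L(f,1)}{2\xi}\ge1-\sqrt2\,\xi-\frac{2}{\sqrt3}\,\xi^2+\frac32\,\xi^3-\frac{\sqrt3\,\xi^4}{1-\xi}>0.04 .\qedhere
\]
\end{proof}

We will use that the rational torsion of an abelian variety injects into its reduction at an odd prime of good reduction \cite[Appendix]{katz}. The coefficients $a_5=3$, $a_3=1\pm\sqrt3$ and $a_3=\pm\sqrt2$ of the relevant newforms give
\begin{equation}\label{counts}
\#A_{19}(\F_5)=9\quad(N=57),\qquad \#A_{13}(\F_3)=6,\quad \#A_5(\F_3)=14\quad(N=65).
\end{equation}

\subsection{Composite level}
Write $N=\ell p$, with the two primes in either order, and put
\[
e_p=(1-w_p)[\infty+w_\ell\infty],\qquad e=(1-w_p)[\infty+w_N\infty]=(1-w_\ell)[\infty+w_N\infty].
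\]
Then $e_p+e=(1-w_p)[2\infty]$ and $e_p-e=(1-w_p)[2w_\ell\infty]$. These four classes are non-zero, because $X$ is not hyperelliptic. The formulas also show that every element of
\[
\Sigma_p=\{0,\pm e_p\}+\{0,\pm e\}
\]
has the form $[C-w_pC]$, with $C$ a sum of two cusps.

\begin{proposition}\label{composite}
Let $(N,p)$ be $(57,19)$ or $(65,13)$. Then $A_p(\Q)=\Sigma_p$, so every pair is fixed by $w_p$ or is $w_p$-cuspidal. For $N=65$ the class $e$ has order $2$.
\end{proposition}

\begin{proof}
We have $w_\ell e_p=e_p$ and $w_\ell e=-e$. For $N=57$ the order of $A_p(\Q)$ divides $9$ by \eqref{counts}, so $e_p$ and $e$ are independent of order $3$. For $N=65$ the order divides $6$, and $w_5$ acts trivially on $A_{13}$ because it fixes $r$ and $s$. Hence $e$ has order $2$. Since $e_p\notin\{0,e\}$, the quotient $A_p(\Q)/\langle e\rangle$ has order $3$ and is generated by $e_p$.
\end{proof}

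\subsection{Prime level}
Let $N$ be prime and $w=w_N$. Mazur proved that $J(\Q)_{\mathrm{tors}}$ is cyclic, that its order is the numerator of $(N-1)/12$, and that it maps isomorphically to the component group at $N$ \cite[Theorem 1 and Appendix]{mazur77}. For $N=43,53,61,67,73$ the order is $7,13,5,11,6$, which in each case is prime to $a$. Let $R$ be the sum of the fixed points of $w$. For $N=43$ and $67$, let $R_0$ be the rational one.

\begin{proposition}\label{prime}
Let $D$ be an exceptional pair, and let $k$ be as in Section \ref{fibre}.
\begin{enumerate}
\item[(i)] We have $a(D-wD)\sim2k(\infty-w\infty)$ and $k\ne0$.
\item[(ii)] Suppose that $a\mid2k$, which is automatic unless $N=53$. Then $N\in\{43,67,73\}$. After possibly replacing $D$ by $wD$, either $D+2\infty\sim R$, or $N=43$ and $D+\infty+R_0\sim R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The difference of the two sides is torsion by Lemma \ref{finite}, and trivial in the component group by Lemma \ref{local}. So it is zero. If $k=0$ then $D\sim wD$, and hence $D=wD$.

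(ii) We may assume $k<0$. Put $d=-2k/a$. Then $d=2$, or $d=1$ and $N\in\{43,67\}$. Dividing (i) by $a$, we obtain $f\in\Q(X)$ with
\[
\mathrm{div}(f)=(D+d\infty)-w(D+d\infty).
\]
There is no cancellation, so $f$ has degree $d+2$. Also $f\cdot w^*f$ is a constant $c$. We combine Lemma \ref{parity} with \eqref{orbits}.

Let $N=53$ or $61$. The six fixed points are conjugate. They are divided between the fibres $f=\pm\sqrt c$ as $6+0$ if $\sqrt c\in\Q$, and as $3+3$ otherwise. Both are impossible for a function of degree $4$.

Let $N=43$ or $67$. Then $\sqrt c=\pm f(R_0)$ is rational, so the three conjugate fixed points lie in one fibre. If $d=2$, parity forces this fibre to be $R$. If $d=1$, it is $R-R_0$, and $N\ne67$ because $X_0(67)$ is not trigonal.

Let $N=73$. By Lemma \ref{local} we may scale $f$ so that $c$ is a $73$-adic unit. The number $\sqrt c$ lies in the field of a fixed point, the real field $\Q(j(\sqrt{-73}))$. By genus theory its only quadratic subfield is $\Q(\sqrt{73})$. Thus $\sqrt c\in\Q$, and the four conjugate fixed points form a fibre of $f$.
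\end{proof}

\section{Results for the individual curves}\label{results}

We now prove Theorem \ref{main}. By \cite{mazur78,kenku}, the only non-cuspidal rational points on the seven curves are the points $R_0$ for $N=43$ and $67$.

For $N\in\{43,53,61,65\}$ the curve $X_0(N)^+$ has genus $1$. The double cover $X\to X_0(N)^+$ is ramified, so pullback on Jacobians is injective and $X_0(N)^+$ is the optimal curve in its isogeny class. Cremona's tables \cite{cremona} then give the following.
\[
\begin{array}{c|l|l|l}
N&X_0(N)^+&X_0(N)^+(\Q)&\text{generators}\\ \hline
43&y^2+y=x^3+x^2&\Z&(0,-1)\\
53&y^2+xy+y=x^3-x^2&\Z&(0,-1)\\
61&y^2+xy=x^3-2x+1&\Z&(1,0)\\
65&y^2+xy=x^3-x&\Z\oplus\Z/2\Z&(1,0),\ (0,0)
\end{array}
\]
As $X(\Q)$ is finite, these four curves $X$ have infinitely many quadratic points.

\subsection{$X_0(43)$}
The divisor $R$ is cut out on the quartic by the line $x=0$, and $R_0=(0:-4:3)$. By Proposition \ref{prime}, an exceptional pair or its image under $w_{43}$ lies on the tangent at $\infty=(1:1:0)$, or on the line through $\infty$ and $R_0$. These lines are $x=y-2z$ and $3x=3y+4z$. Their remaining intersections with $X$ are as follows.
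\[
\begin{array}{l|l|l}
\text{point}&\text{equation for }\theta&\text{field}\\ \hline
(\theta-2:\theta:1)&2\theta^2-\theta+9=0&\Q(\sqrt{-71})\\
(\theta:\theta-4:3)&5\theta^2-22\theta+129=0&\Q(\sqrt{-131})
\end{array}
\]
Both are exceptional, because the $w_{43}$-invariant function $y/z$ takes irrational values there. With their images under $w_{43}$ they give exactly four exceptional pairs.

\subsection{$X_0(53)$}
Suppose that $D$ is exceptional. By Proposition \ref{prime} we may assume that $k\in\{1,2\}$, and Lemma \ref{local} applies with $n=1$. The supersingular polynomial modulo $53$ is
\[
j(j+3)(j+7)(j^2-3j-14),
\]
the factors being the reduced class polynomials of discriminants $-3,-8,-19,-20$. All crossings except $j=0$ are thin.

Since $m=3-k$ is $1$ or $2$, the divisor $D$ misses $Z'$ and $D\cdot Z\le1$. So $wD$ misses $Z$, and $D+wD$ misses the thin crossings. The divisor of $\Gb$ on the $j$-line $Z$ is $3D|_Z-2k\infty$ plus a multiple of the point $j=0$. Hence, up to a constant,
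\[
\Gb=\lambda^3j^{\varepsilon},\qquad \varepsilon=2k-3=\pm1,
\]
where $\lambda\in\F_{53}[j]$ has degree at most $1$. (If $D\cdot Z=0$, take $\lambda=j$.)

Let $\sigma$ be a root of $j^2-3j-14$. Lemma \ref{local} requires
\[
\Gb(-3)^2=\Gb(-7)^2=\Gb(\sigma)\Gb(\sigma^{53})\neq0 .
\]
In $\F_{53}$ cubing is bijective and $3/7=2^3$, so the first equality says that $\lambda(-7)=\pm2^\varepsilon\lambda(-3)$. Up to constants this leaves four functions, and each violates the second equality:
\[
\begin{array}{c|cccc}
\Gb&j(j-1)^3&j(3j+13)^3&(j+11)^3/j&(3j+17)^3/j\\ \hline
\Gb(-7)^2&29&29&36&36\\
\Gb(\sigma)\Gb(\sigma^{53})&51&39&47&46
\end{array}
\]
Thus there are no exceptional pairs.

\subsection{$X_0(61)$}
There are no exceptional pairs, by Proposition \ref{prime}(ii).

\subsection{$X_0(57)$}
We show that the pairs are the Atkin--Lehner images of those in the following table.
\[
\begin{array}{l|l|l|c}
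\text{point }(x:y:z:r:s)&\text{equation for }\theta&\text{field}&\text{pairs in orbit}\\ \hline
(\theta:-3:1:\theta:-1)&\theta^2=13&\Q(\sqrt{13})&2\\
(2\theta:0:1:2:2\theta)&\theta^2=-2&\Q(\sqrt{-2})&2\\
(3\theta-4:\theta:1:3\theta-2:9\theta-8)&6\theta^2-11\theta+6=0&\Q(\sqrt{-23})&4\\
(3:1:0:\theta:-\theta)&\theta^2=-3&\Q(\sqrt{-3})&2\\
(0:0:1:0:2\theta)&\theta^2=-3&\Q(\sqrt{-3})&1\\
(0:4:3:0:6\theta)&\theta^2=-3&\Q(\sqrt{-3})&1
\end{array}
\]
These points lie on $X$, and the orbit sizes follow from the signs in Section \ref{models}. By Proposition \ref{composite} there are two cases to consider.

\subsubsection{The $w_{19}$-cuspidal pairs}
Apply Lemma \ref{plane} and write $Q=\alpha Q_1+\beta Q_2+2\gamma Q_3$. This is the sum of a form in $r,s$ and a form in $x,y,z$. Their determinants are $-d_1$ and $4d_2$, where
\[
d_1=\beta(2\alpha+\beta)+\gamma^2,\qquad d_2=-\alpha^3+9\alpha^2\beta+5\alpha\gamma^2+3\beta\gamma^2 .
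\]
The quadric contains the line spanned by the divisor $\infty+\kappa$, where $\infty=(1:1:0:1:1)$. This gives one linear condition.
\[
\begin{array}{c|c|c|c|c}
\kappa&\text{point on the line}&\text{condition}&d_1&d_2\\ \hline
w_3\infty&(1:0:0:1:0)&\beta=-3\alpha&3\alpha^2+\gamma^2&-4\alpha(7\alpha^2+\gamma^2)\\
w_{57}\infty&(1:0:0:0:1)&\beta=\alpha&3\alpha^2+\gamma^2&8\alpha(\alpha^2+\gamma^2)\\
\infty&(-2:0:1:0:0)&3\beta=\alpha+2\gamma&3\beta^2+(\gamma-2\beta)^2&2(\alpha+\gamma)^3
\end{array}
\]
In each row exactly one rational quadric is singular.

In the first two rows it is $Q_3$, and $\Pi$ is spanned by the line and the vertex $(0:-2:1:0:0)$. In the first row $\Pi$ is $\{r=x,\ s=y+2z\}$, on which $Q_1-3Q_2=16z(y+3z)$. In the second it is $\{s=x,\ r=y+2z\}$, on which $Q_1+Q_2=16yz$. In both cases $z=0$ gives only cusps. The other factors give the points over $\Q(\sqrt{13})$ and $\Q(\sqrt{-2})$.

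In the third row the quadric is
\[
3Q_1-Q_2-6Q_3=(r-s)(5r-s)+3(x-y+2z)(x+3y+2z),
\]
which contains two planes through $\infty$. The plane $\{r=s,\ x=y-2z\}$ meets $X$ only in cusps. On the other plane, $\{x=r-2z,\ s=4r-3y\}$, we have $3Q_1+Q_2=-6(r-y)(r-3y+2z)$. The first factor gives only $\infty$, and the second gives the point over $\Q(\sqrt{-23})$.

\subsubsection{The pairs fixed by $w_{19}$}
The curve $Y=X/w_{19}$ has genus $3$, so $X\to Y$ is unramified and these pairs are fibres over $Y(\Q)$. No quadric through $X$ involves only $x,y,z$. Hence $Y$ is not hyperelliptic, and it is the plane quartic
\[
F_+F_-=144z^4,\qquad F_\pm=(r\pm s)^2=3y^2-4yz-x^2-12z^2\pm2x(y+2z).
\]
The involution $w=w_3$ acts on $Y$ by $x\mapsto-x$. Its fixed points are given by
\[
x=y(3y-4z)(3y^2-4yz-24z^2)=0,
\]
so the rational ones are $(0:0:1)$ and $(0:4:3)$. The line $z=0$ meets $Y$ in $B_1=(1:1:0)$, $B_2=(-3:1:0)$, $wB_1$ and $wB_2$. The fibres over these six points are the cusps and the four pairs over $\Q(\sqrt{-3})$ in the table. It remains to show that $Y$ has no other rational point.

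For $P\in Y(\Q)$ put $\tau(P)=[P-wP]$. Since $w$ has a rational fixed point, $\tau(P)$ lies in the group $H=(1-w)\bigl(J_Y(\Q)\bigr)$, where $J_Y$ is the Jacobian of $Y$. The function $F_-/z^2$ has divisor $2(B_1+B_2-wB_1-wB_2)$, so $\eta=\tau(B_1)+\tau(B_2)$ has order $2$.

We claim that $\#H$ divides $10$. The map $1-w$ kills the elliptic curve $E_0=(1+w)J_Y$, which belongs to the newform $x$. The quotient $J_Y/E_0$ belongs to $y+z$ and $y-2z$, which have $(a_5,a_{11})=(-2,0)$ and $(1,-3)$. It has rank $0$ by Lemma \ref{finite}, and it has $40$ points over $\F_5$ and $180$ over $\F_{11}$. So the order of $J_Y(\Q)/E_0(\Q)$ divides $20$. Now $1-w$ also kills $\eta$, and $\eta\notin E_0(\Q)$ because $\#E_0(\F_5)=9$. The claim follows.

If $P\neq wP$ then $2\tau(P)\ne0$, as $Y$ is not hyperelliptic. Taking $P=B_1$, we see that $H/\langle\eta\rangle$ has order $5$ and is generated by $\tau(B_1)$. Therefore
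\[
H=\{0,\ \eta,\ \pm\tau(B_1),\ \pm\tau(B_2),\ \pm2\tau(B_1),\ \pm(\tau(B_1)-\tau(B_2))\}.
\]
Let $P\in Y(\Q)$ with $P\ne wP$. After possibly replacing $P$ by $wP$, either $\tau(P)=\tau(B_i)$, which forces $P=B_i$, or
\[
P+C\sim w(P+C)\qquad\text{with } C=2B_1\text{ or }C=B_1+wB_2 .
\]
In the latter case the two divisors are distinct, since $C$ and $wC$ are disjoint. By Riemann--Roch, $P+C$ lies on a line. The fourth point $P'$ of $Y$ on this line is rational and satisfies $P'\sim wP'$, so it is $(0:0:1)$ or $(0:4:3)$. But the line spanned by $C$ is $x-y+2z=0$ or $z=0$, and neither passes through one of these points. This completes the list.

\subsection{$X_0(65)$}
We show that every pair is fixed by $w_{65}$, so that none is exceptional. By Proposition \ref{composite}, the following two cases suffice.

\subsubsection{The $w_5$-cuspidal and $w_{13}$-cuspidal pairs}\label{cusp65}
Apply Lemma \ref{plane}. If $Q$ does not involve $x$, then $\Pi$ contains its singular point $(1:0:0:0:0)$. As $w_{65}$ acts on $\P^4$ by $x\mapsto-x$, it then preserves $\Pi$, and hence $D$.

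Otherwise we may write $Q=Q_1+\alpha Q_2+\beta Q_3$. This is the sum of $x^2$, a form in $r,s$ and a form in $y,z$. The two binary forms have determinants
\[
d_1=\alpha(\alpha+3\beta+2)-\beta^2,\qquad d_2=\alpha^2-\alpha\beta-\beta^2+\beta-2 .
\]
Again $Q$ contains the line spanned by $\infty+\kappa$, where now $\infty=(1:1:0:1:0)$. For $\kappa=w_{65}\infty$ this line contains $(1:0:0:0:0)$, which is not on $Q$. The other cusps give the following.
\[
\begin{array}{c|c|c|c|c}
\kappa&\text{point on the line}&\text{condition}&d_1&d_2\\ \hline
w_5\infty&(0:1:0:0:0)&\alpha=-1&-(\beta^2+3\beta+1)&-(\beta-1)^2\\
w_{13}\infty&(0:0:0:1:0)&\alpha=0&-\beta^2&-(\beta^2-\beta+2)\\
\infty&(0:0:1:1:1)&\beta=-1&\alpha^2-\alpha-1&\alpha^2+\alpha-4
\end{array}
\]
The only rational singular quadrics here are $x^2+3z^2-r^2+2rs+4s^2$ and $x^2-y^2+2z^2+2s^2$. Their determinants $-15$ and $-4$ are not squares, which contradicts Lemma \ref{plane}.

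\subsubsection{The pairs fixed by $w_{13}$}
We use Section \ref{fibre} with $p=5$. On $Z=X_0(13)$ take the classical coordinate $t$, for which the cusps are $t=0,\infty$, the involution $w_{13}$ is $t\mapsto13/t$, and
\[
j=(t^2+5t+13)(t^4+7t^3+20t^2+19t+1)^3/t .
\]
The only supersingular invariant modulo $5$ is $j=0$. So there are two chains, at the roots of $t^2+3$, and $w_{13}$ exchanges them. There are four thin crossings, at the roots of $(t^2-3)(t^2+2t+3)$.

A vertical divisor of degree zero on the components of the chains has coefficients in arithmetic progression along each chain, with a common step $\delta$. Its degree on $Z$ is $4\cdot3\delta+2\delta=14\delta$. Hence $[\infty-w_5\infty]$ has order $14$ in the component group (compare \cite{kp}), and $e_5=[S-w_5S]$ has order $7$ there. By \eqref{counts}, the kernel of the map from $A_5(\Q)$ to the component group is therefore killed by $2$.

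Let $D=w_{13}D$ be a pair and put $T=[D-w_5D]$. If $T=0$, then $D$ is fixed by $w_5$ and so by $w_{65}$. Assume $T\neq0$. Lemma \ref{local} gives $6T=2ke_5$.

If $D$ meets neither chain, then $k\in\{0,\pm3\}$. The class $T-(k/3)e_5$ is killed by $6$ and lies in a group of order dividing $14$, so it is $0$ or $e$. Thus $T\in\Sigma_5$, the pair $D$ is $w_5$-cuspidal, and Section \ref{cusp65} applies.

If $D$ meets a chain, then by symmetry it meets both at the same depth, and it misses $Z$ and $Z'$. So $k=\pm1$, and we may assume $k=1$. Apply Lemma \ref{local} with $n=2$. The divisor of $\Gb$ is $w_{13}$-invariant, and it equals $-2S$ away from the roots of $t^2+3$. Hence $\Gb=(t+3/t)^2$ up to a constant. At a root $\sigma$ of $t^2-3$ this function equals $2$, and $\Gb(\sigma)\Gb(\sigma^5)=4$. At a root $\sigma$ of $t^2+2t+3$ it equals $4$, and $\Gb(\sigma)\Gb(\sigma^5)=1$. This contradicts Lemma \ref{local}.

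\subsection{$X_0(67)$}
Suppose that there is an exceptional pair. By Proposition \ref{prime}, some function $\psi$ has divisor $D+2\infty-R$ with $D$ a pair. The invariant function $\psi+w^*\psi$ has at most simple poles, all at fixed points, so it is constant. Its value is $\psi(w\infty)\ne0$, which we scale to be $2$. Then
\[
\varphi=1-\psi=1+\beta q^2+\gamma q^3+\cdots
\]
is anti-invariant with polar divisor $R$. Invariant differentials vanish on $R$, so multiplication by $\varphi$ takes invariant cusp forms to anti-invariant ones. Modulo $q^6$, these two spaces have the bases
\begin{gather*}
f_1=q-3q^3-3q^4-3q^5,\qquad f_2=q^2-q^3-3q^4,\\
g_1=q+2q^5,\qquad g_2=q^2-q^5,\qquad g_3=q^3-q^4-q^5 .
\end{gather*}
The form $\varphi f_2=q^2-q^3+(\beta-3)q^4+(\gamma-\beta)q^5+\cdots$ must be $g_2-g_3$, so $\beta=\gamma=4$. But then $\varphi f_1=q+q^3+q^4+\cdots$ is not a combination of the $g_i$. So there are no exceptional pairs.

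If a prime $N$ splits as $\mathfrak n\overline{\mathfrak n}$ in an imaginary quadratic order of class number one and discriminant $\Delta$, then the isogenies with kernels $\mathfrak n$ and $\overline{\mathfrak n}$ form a non-exceptional pair over $\Q(\sqrt\Delta)$. For $N=67$ this gives eight pairs, with
\[
\Delta=-3,\ -7,\ -8,\ -11,\ -12,\ -27,\ -28,\ -43 .
\]
Together with the cusps and $R_0$, they account for ten rational points of $X_0(67)^+$. By \cite{bbblmtv} there are no more, so these eight are all the pairs.

\subsection{$X_0(73)$}
The relation $D\sim R-2\infty$ has at most one effective solution. By Proposition \ref{prime}, there are therefore at most two exceptional pairs. The point
\[
(-\theta-1:2:-\theta-1:2:\theta),\qquad\theta^2-\theta+8=0,
\]
lies on $X$ and is defined over $\Q(\sqrt{-31})$. It is exceptional because $x/y$ is irrational there. With its image under $w_{73}$ it gives exactly two exceptional pairs.

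There are eight non-exceptional CM pairs as above, with
\[
\Delta=-3,\ -4,\ -8,\ -12,\ -16,\ -19,\ -27,\ -67 .
\]
A ninth non-exceptional pair, found by Galbraith \cite{galbraith}, is given on our model by
\[
(3\sqrt{-127}:2\sqrt{-127}:3:2:8).
\]
Together with the cusps, these account for all ten rational points of $X_0(73)^+$ \cite{bbblmtv}. So there are eleven pairs in total. This completes the proof of Theorem \ref{main}.

\subsection{Comparison with Box's tables}
Our coordinates are expressed in the coordinates $x_i$ of \cite[Section 4]{box} as follows.
\begin{align*}
N=43:\quad&(x_0-2x_1:x_0:x_1-x_2),\\
N=57:\quad&(x_0-2x_1-x_2+2x_3-3x_4:x_0+x_2-x_4:x_1-x_3-x_4:\\
&\qquad x_0+x_2-2x_3+3x_4:x_0-5x_2-2x_3+3x_4),\\
N=73:\quad&(x_0-2x_2-3x_3:x_1-x_2-3x_3+x_4:x_0-x_3+2x_4:\\
&\qquad x_1-x_2+x_3-x_4:x_3-x_4).
\end{align*}
The points on $X_0(67)$ and the CM points on $X_0(73)$ are matched by their discriminants. The substitution $(x,y)\mapsto(x+2,y-1)$ turns our equation for $X_0(61)^+$ into Box's, and our generator corresponds to his $(-1,1)$. Thus the lists agree. Box also records the value of $j$ at each point, with the CM and $\Q$-curve properties it determines. These evaluations at known points play no part in either completeness proof, and we have not repeated them.

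\end{document}
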